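\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\FHC}{\mathsf{FHC}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
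\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Common frequently hypercyclic maps]{Common Frequently Hypercyclic\\
Holomorphic Maps with Optimal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly a holomorphic map on $\C^n$ can grow if it is
frequently hypercyclic for all nontrivial translations. For maps to $\C^m$,
the growth $\exp\exp(\epsilon\log^2r)$ is attained on a dense set for every
$\epsilon>0$, and $\exp\exp(o(\log^2r))$ is impossible. For maps to $\CP^m$,
or to any algebraically elliptic projective manifold, the threshold for the
Nevanlinna characteristic is $\epsilon r^2$. There is no restriction on the
dimensions. This sharpens a theorem of Guo and Xie and answers their question
on minimal growth. The method also settles a question of Chen, Guo and Xie
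on countably many directions.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $Y$ be a connected complex manifold, and give $\Hol(\C^n,Y)$ the
compact-open topology. Each $b\in\C^n$ defines a translation operator
$\T_bf(\bullet)=f(\bullet+b)$. Birkhoff~\cite{Bi} found entire functions whose
translates are dense. Costakis and Sambarino~\cite{CS}, and Bayart and
Gauthier~\cite{BGa} in several variables, showed that a generic entire function
has a dense orbit under every $\T_b$ with $b\ne0$. A stronger recurrence
property is the following.

\begin{defi}[\cite{BGr}]
A map $f$ is \emph{frequently hypercyclic} for $\T_b$, written
$f\in\FHC(\T_b)$, if $\{t\in\N:\T_{tb}f\in U\}$ has positive lower density for
every nonempty open $U\subset\Hol(\C^n,Y)$. We put
\[
\FF(Y):=\bigcap_{b\in\C^n\setminus\{0\}}\FHC(\T_b),\qquad
I_f:=\{\theta\in\mathbb{S}^{2n-1}:f\in\FHC(\T_\theta)\}.
\]
\end{defi}

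\begin{thm}[Guo--Xie {\cite[Theorem D]{GX}}]\label{GX}
If $Y$ is a connected Oka manifold, then $\FF(Y)$ is dense in $\Hol(\C^n,Y)$.
\end{thm}

The proof in~\cite{GX} gives no growth estimate. Question~1.14 of that paper
asks for the minimal growth of frequently hypercyclic maps, for one translation
and for all of them, when $Y$ is $\C^m$, $\CP^m$ or a compact Oka manifold.
Growth is measured by $M_F(r)=\max_{\norm z\le r}\norm{F(z)}$ when $Y=\C^m$.
When $Y$ is compact with Hermitian form $\omega$, it is measured by
\[
T_f(r)=\int_1^r\frac{dt}{t^{2n-1}}\int_{\norm z<t}f^*\omega\wedge\alpha^{n-1},
\qquad\alpha=dd^c\norm z^2 .
\]
For one translation on $\Hol(\C,\C)$, the answer is arbitrarily small positive
exponential type~\cite{BBG}. The best result we know for several directions is

\begin{thm}[Chen--Guo--Xie {\cite[Theorem 1.5, Proposition 1.6]{CGX}}]
Given $\epsilon>0$ and a countable set $I\subset\mathbb{S}^1$, there is
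$f:\C\to\CP^m$ with $T_f(r)\le\epsilon r$ and $I\subset I_f$. If $T_f(r)=O(r)$,
then $I_f$ is at most countable.
\end{thm}

We know of no earlier upper bound for the growth of an element of $\FF(Y)$,
even for $n=1$ and $Y=\C$. Here is the sharp form of Theorem~\ref{GX} for
Euclidean targets.

\begin{thmA}
Let $n,m\ge1$.
\begin{enumerate}
\item For every $\epsilon>0$, the maps $F\in\FF(\C^m)$ with
\[
\limsup_{r\to\infty}\frac{\log\log M_F(r)}{\log^2r}\le\epsilon
\]
form a dense subset of $\Hol(\C^n,\C^m)$.
\item If $F\in\Hol(\C^n,\C^m)$ and $I_F$ is not a null set, then
\[
\liminf_{r\to\infty}\frac{\log\log M_F(r)}{\log^2r}>0 .
\]
\end{enumerate}
\end{thmA}

Multiplying $F$ by a small constant turns this into an exact criterion. For a
continuous $\phi:\mathbb{R}_{\ge0}\to\mathbb{R}_{>0}$ tending to infinity, some
$F\in\FF(\C^m)$ satisfies $\norm{F(z)}\le\phi(\norm z)$ everywhere if and only
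if $\liminf\log\log\phi(r)/\log^2r>0$. Theorem~A also contains
Theorem~\ref{GX}. Indeed, a connected Oka manifold admits a map $h:\C^n\to Y$
with dense translates~\cite{Ku}, and $F\mapsto h\circ F$ sends $\FF(\C^n)$ into
$\FF(Y)$.

\begin{defi}[\cite{Gr}]\label{ell}
A projective manifold $Y$ is \emph{algebraically elliptic} if there are an
algebraic vector bundle $E\to Y$ and a morphism $s:E\to Y$ such that, for all
$y\in Y$, one has $s(0_y)=y$ and $s|_{E_y}$ is a submersion at $0_y$.
\end{defi}

Examples are $\CP^m$, all rational projective manifolds~\cite{Ba}, and smooth
cubic hypersurfaces of dimension at least two~\cite{KZ1}. See~\cite{Za} for a
survey.

\begin{thmB}
Let $n\ge1$, and let $Y$ be a connected algebraically elliptic projective
manifold of positive dimension.
\begin{enumerate}
\item For every $\epsilon>0$, the maps $f\in\FF(Y)$ with
$\limsup T_f(r)/r^2\le\epsilon$ form a dense subset of $\Hol(\C^n,Y)$.
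\item If $f\in\Hol(\C^n,Y)$ and $I_f$ is not a null set, then
$\liminf T_f(r)/r^2>0$.
\end{enumerate}
\end{thmB}

The maps in (1) are holomorphic, without indeterminacy points, even when
$n>\dim Y$. The next result shows that (1) fails for general compact Oka
manifolds.

\begin{thmC}
Let $Y$ be a connected compact K\"ahler Oka manifold. Assume that either
{\rm(a)} $Y$ has a nonzero holomorphic $p$-form with $1\le p\le n$, or
{\rm(b)} $Y$ is not rationally connected and $n\ge\dim Y$. If
$f\in\Hol(\C^n,Y)$ and $I_f$ is not a null set, then
\[
\liminf_{r\to\infty}\frac{\log\log T_f(r)}{\log^2r}>0 .
\]
If $Y$ is a torus, then for every $\epsilon>0$ the corresponding upper limit is
at most $\epsilon$ on a dense subset of $\FF(Y)$.
\end{thmC}

A related criterion, due to Campana and Winkelmann~\cite{CW}, says that a
compact K\"ahler manifold receiving a nondegenerate equidimensional entire map
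of order less than two is rationally connected.

Our constructions also answer \cite[Question 1.3]{CGX} for all $n$ and $m$.

\begin{thmD}
Let $\mathcal B\subset\C^n\setminus\{0\}$ be countable and nonempty, and let
$\epsilon>0$. Then $\bigcap_{b\in\mathcal B}\FHC(\T_b)$ contains a dense subset
of $\Hol(\C^n,\C^m)$ on which $\limsup\log M_F(r)/r\le\epsilon$. For $Y$ as in
Theorem~B, it contains a dense subset of $\Hol(\C^n,Y)$ on which
$\limsup T_f(r)/r\le\epsilon$.
\end{thmD}

Linear growth is already necessary for one translation \cite{BBG},
\cite[\S1]{CGX}.

The rate $\exp\exp(\log^2r)$ comes from work of Buhovsky, Gl\"ucksam, Logunov
and Sodin~\cite{BGLS} on translation-invariant measures on entire functions.
They obtained the exponents $2\pm\epsilon$, using a fat Cantor system of
squares for the upper bound. Gl\"ucksam~\cite{Gl} found the optimal exponent
$2$ for subharmonic functions that oscillate in most unit squares, by a
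stopping-time argument inspired by Jones and Makarov~\cite{JM}. We borrow both
ideas. Our lower bound has to allow an arbitrarily small proportion of squares.
Our Cantor system has to be met with positive frequency by every orbit, and for
this we use an argument of Peres and Schlag~\cite{PS}. Theorem~B relies on
Gromov's composed sprays~\cite{Gr}, lifted to the cone over $Y$
(compare~\cite{KZ2}).

We do not determine the minimal growth for every compact Oka manifold, nor for
maps that are only hypercyclic for all translations. In view of Theorems~B
and~C, the main remaining case is the following.

\begin{ques}
Does Theorem B\,(1) hold for every rationally connected projective Oka manifold?
\end{ques}

Section~\ref{prep} collects the tools shared by our constructions.
Section~\ref{low} proves the lower bounds and Theorem~C. Theorem~A\,(1) is
proved in Section~\ref{euc}, and Theorems~B\,(1) and~D in Section~\ref{proj}.

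\section{\bf Preparations}\label{prep}

We write $\B(a,r)$ for closed balls and $\D$ for the unit disc, and we fix a
distance $d_Y$ on $Y$. The notation $X\gtrsim X'$ means $X\ge cX'$ with $c>0$
independent of the parameter that tends to infinity.

A continuous map between mapping spaces that has dense image and commutes with
translations preserves frequent hypercyclicity. In particular, the translates
of $f\in\FHC(\T_b)$ lie in $\FHC(\T_b)$, and they are dense. So for each density
assertion it suffices to construct one map, all of whose translates satisfy the
growth bound.

\subsection{Patching with controlled growth}

\begin{lem}\label{patch}
There are absolute constants $C_0$ and $\Lambda=2^\kappa\ge4$, $\kappa\in\N$,
with the following property. Put $R_\nu=\Lambda^\nu$. For $\nu\ge\nu_0$, let
$\theta_\nu\in\C^n$ be unit vectors and set
\[
K_\nu=\B(3R_\nu\theta_\nu,R_\nu).
\]
Let $D_\nu\ge1$ satisfy $D_{\nu+1}\ge\Lambda D_\nu$, and let
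$H_\nu:\C^n\to\C^N$ be entire with $\norm{H_\nu}\le e^{D_\nu}$ on $\B(0,8R_\nu)$.
Then there is an entire $F:\C^n\to\C^N$ such that, for all $\nu\ge\nu_0$,
\[
\max_{K_\nu}\norm{F-H_\nu}\le e^{-D_\nu},\qquad
M_F(R_\nu)\le e^{C_0D_\nu},\qquad M_F(R_{\nu_0})\le e^{-D_{\nu_0}}.
\]
\end{lem}

\begin{proof}
By Runge's theorem, fix a polynomial $p$ with $|p|\le1/100$ on $|\zeta|\le1$ and
$|1-p|\le1/100$ on $|\zeta-3|\le1$. Put
$\chi_d=\sum_{i>d/2}\binom di p^i(1-p)^{d-i}$. Then $|\chi_d|$ on the first disc
and $|1-\chi_d|$ on the second are at most $2^d(0.0101)^{d/2}\le e^{-d}$. For an
absolute $C_1$ we have $\deg\chi_d\le C_1d$, and $|\chi_d|\le e^{C_1d}$ on
$|\zeta|\le4$. Put $C_2=7C_1+7$ and choose $\Lambda$ with
$C_2(1+\log\Lambda)\le\Lambda$.

Starting from $F_{\nu_0-1}=0$, we construct polynomial maps $F_\nu$ with
$\deg F_\nu\le C_2D_\nu$ and $M_{F_\nu}(4R_\nu)\le e^{C_2D_\nu}$. Write $D=D_\nu$,
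$R=R_\nu$ and $d=\lceil6D\rceil$. By Bernstein's inequality and the choice of
$\Lambda$, we have $\deg F_{\nu-1}\le D$ and $M_{F_{\nu-1}}(4R)\le e^D$. The
Taylor polynomial $P$ of $H_\nu$ of degree $d$ satisfies
$\norm{P-H_\nu}\le2^{-d}e^D\le e^{-3D}$ and $\norm P\le2e^D$ on $\B(0,4R)$. Define
\[
F_\nu(z)=F_{\nu-1}(z)+\chi_d\big(\langle z,\theta_\nu\rangle/R\big)
\big(P(z)-F_{\nu-1}(z)\big).
\]
The two inductive bounds follow. Moreover
$\norm{F_\nu-F_{\nu-1}}\le3e^{D-d}\le e^{-3D}$ on $\B(0,R)$, and likewise
$\norm{F_\nu-H_\nu}\le2e^{-3D}$ on $K_\nu$. Hence $F=\lim F_\nu$ exists, and
$\norm{F-F_\nu}\le e^{-3D_\nu}$ on $\B(0,R_{\nu+1})\supset K_\nu$. The lemma
follows with $C_0=C_2+1$.
\end{proof}

\subsection{Lattices adapted to a translation}
Given unitary coordinates, we identify $\C^n$ with $\mathbb{R}^{2n}$.

\begin{lem}\label{kron}
Let $\delta,L_0>0$. Then $\C^n\setminus\{0\}$ is covered by countably many open
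sets $W$, each equipped with unitary coordinates, a period $L\ge L_0$, a number
$t_0$, a unit vector $\theta$ and an interval $\Delta\subset(0,\infty)$ of
positive length, such that for all $b\in W$:
\begin{itemize}
\item[($\diamondsuit1$)] no real coordinate of $b$ vanishes;
\item[($\diamondsuit2$)] for all $t>0$ and $x\in\C^n$, some integer
$t'\in[t,t+t_0]$ has $\dist(t'b,x+L\Z^{2n})<\delta$;
\item[($\diamondsuit3$)] $\tau b\in\B(3\theta,1/2)$ for all $\tau\in\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
Given $b_0\neq0$, choose the coordinates and $L\ge L_0$ so that $L$ and the real
coordinates of $b_0$ are linearly independent over $\mathbb Q$. By Kronecker's
theorem, the points $b_0,2b_0,\dots,t_1b_0$ are $\delta/2$-dense modulo
$L\Z^{2n}$ for some $t_1$. Put $t_0=t_1+1$, $\theta=b_0/\norm{b_0}$ and
$\Delta=\norm{b_0}^{-1}[3,3.1]$. The three properties hold for $b$ near $b_0$.
Now extract a countable subcover.
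\end{proof}

\subsection{A criterion}\label{crit}
Let $\{U_j\}_{j\ge1}$ be a base of nonempty open sets of $\Hol(\C^n,Y)$. Given
$\psi_j\in U_j$, the continuity of translation provides $\delta_j\in(0,1)$ such
that, for all $f,a,a'$,
\begin{equation}\label{near}
\max_{\norm z\le1/\delta_j}d_Y\big(f(a+z),\psi_j(z)\big)<\delta_j,\quad
\norm{a'-a}<\delta_j\quad\Longrightarrow\quad\T_{a'}f\in U_j .
\end{equation}
Given numbers $L_j$, let $\{W_{j,l}\}_{l\ge1}$ be the cover from
Lemma~\ref{kron} with $(\delta,L_0)=(\delta_j,L_j)$. Partition $\N$ into infinite
arithmetic progressions $\NN_{j,l}$, for instance by $2$-adic valuation. For
$\nu\in\NN_{j,l}$, let $\theta_\nu$ be the unit vector attached to $W_{j,l}$.
This determines the balls $K_\nu$.

Consecutive radii $R_\nu$ with $\nu\in\NN_{j,l}$ have a constant ratio. Hence
$f\in\FF(Y)$ as soon as, for all $j,l$ and all $b\in W_{j,l}$,
\begin{equation}\label{goal}
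\#\{t\in\N:tb\in K_\nu,\ \T_{tb}f\in U_j\}\gtrsim R_\nu
\qquad(\nu\to\infty,\ \nu\in\NN_{j,l}).
\end{equation}

\section{\bf Proofs of Theorems A\,(2), B\,(2), C}\label{low}

\subsection{Counting visits}

\begin{lem}\label{count}
Let $I_f$ be non-null, and let $U\subset\Hol(\C^n,Y)$ be open and nonempty. For
all large $R$, there are $\gtrsim R^{2n}$ points $a\in\B(0,R)$ with $\T_af\in U$
whose polydiscs $a+\D^n$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $V$ be the open set $\{a:\T_af\in U\}$. For $\theta\in I_f$ we have
\[
\liminf_{R\to\infty}R^{-2n}\sum_{t\in\N,\,t\le R}t^{2n-1}\mathbf 1_V(t\theta)>0 .
\]
By Fatou's lemma, $V\cap\B(0,R)$ meets the spheres of integer radius about $0$
in total area $\gtrsim R^{2n}$. A ball of radius $2\sqrt n$ contains a bounded
area of these spheres. So a maximal $2\sqrt n$-separated subset of
$V\cap\B(0,R)$ has $\gtrsim R^{2n}$ points.
\end{proof}

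\begin{proof}[Proof of Theorem B\,(2)]
For small $c>0$, the open set $U=\{g:\int_{\D^n}g^*\omega\wedge\alpha^{n-1}>c\}$
is nonempty. Lemma~\ref{count} gives
$\int_{\norm z<t}f^*\omega\wedge\alpha^{n-1}\gtrsim t^{2n}$, hence
$T_f(r)\gtrsim r^2$.
\end{proof}

\subsection{Oscillation on a set of small density}

\begin{lem}\label{plane}
For $0<\beta<1/2$ there is $c>0$ such that the following holds for all large
$k$. Let $u\ge0$ be subharmonic on $\C$. Divide the square $Q_*$ of side $2^k$
centered at $0$ into unit squares. Call one of them \emph{good} if it contains a
point $a$ with $u=0$ on $\B(a,\beta)$ and $\max_{\B(a,1)}u\ge1$. If at least
$\beta4^k$ squares are good, then $\max_{\B(0,2^{k+2})}u\ge e^{ck^2}$.
\end{lem}

\begin{proof}
Subdivide $Q_*$ dyadically. Stop at a square if it is a unit square, or if the
proportion of good unit squares in it is less than $\beta/2$. This gives a
partition $\mathcal P$, and the parent of each $Q\in\mathcal P$ has proportion at
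least $\beta/2$. At least $\beta4^k/2$ good unit squares are themselves members
of $\mathcal P$. Let $G$ be their union, with the points within $2^{k/2}$ of
$\partial Q_*$ removed. For large $k$, the area of $G$ is at least $\beta4^k/4$.

For $Q\in\mathcal P$, let $\ell(Q)$ be its side. Let $m(Q)$ be the maximum of $u$
on the closed $1$-neighborhood of $Q$, attained at a point $z$. The disc
$\B(z,4\ell(Q))$ contains the parent of $Q$. Each good square contains a quarter
disc of radius $\beta$ on which $u=0$. So $u$ vanishes on a proportion at least
$\beta^3/32$ of $\B(z,4\ell(Q))$. By the sub-mean value inequality, there is a
point $z_Q$ with
\[
\dist(z_Q,Q)\le5\ell(Q),\qquad u(z_Q)\ge\lambda\,m(Q),\qquad
\lambda:=(1-\beta^3/32)^{-1}>1 .
\]

Start from $z_1=x\in G$. As long as $z_i\in Q_*$, take $Q_i\in\mathcal P$
containing $z_i$ and put $z_{i+1}=z_{Q_i}$. Then $m(Q_1)\ge1$ and
$m(Q_{i+1})\ge\lambda m(Q_i)$, so the $Q_i$ are distinct. The process ends at a
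point $z_{N+1}\notin Q_*$ with $|z_{N+1}|\le2^{k+2}$ and $u(z_{N+1})\ge\lambda^N$.
It remains to find $x$ for which $N\gtrsim k^2$.

Put $w_Q(x)=\log\big(1+7\ell(Q)/(1+\dist(x,Q))\big)$. Since
$|z_{i+1}-z_i|\le7\ell(Q_i)$, for every $0<t<1$ we have
\begin{equation}\label{chain}
\frac k3\le\sum_{i=1}^N\log\frac{1+|z_{i+1}-x|}{1+|z_i-x|}
\le\sum_{i=1}^Nw_{Q_i}(x)
\le Nt+\sum_{Q\in\mathcal P}w_Q(x)\mathbf 1_{\{w_Q(x)>t\}} .
\end{equation}
The set $G$ meets the interior of $Q$ only if $\ell(Q)=1$. Writing
$\ell=\ell(Q)$, we get
\[
\int_Gw_Q\mathbf 1_{\{w_Q>t\}}\le\log8+\int_0^{7\ell/t}
\log\Big(1+\frac{7\ell}s\Big)(4\ell+2\pi s)\,ds\le\frac{C\ell^2}t
\]
with an absolute $C$. As $\sum_{Q\in\mathcal P}\ell(Q)^2=4^k$, the last sum
in~\eqref{chain} is at most $4C/(\beta t)$ for some $x\in G$. Taking
$t=24C/(\beta k)$ gives $N\ge\beta k^2/(144C)$.
\end{proof}

\begin{pro}\label{psh}
Let $I_f$ be non-null, let $U$ be open and nonempty, and let $u\ge0$ be
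plurisubharmonic on $\C^n$. Suppose there is $c>0$ such that, whenever
$\T_af\in U$, the function $u(a+\bullet)$ vanishes on $\{z\in\D^n:|z_1|\le c\}$
and is at least $1$ on a subset of $\D^n$ of volume at least $c$. Then
$\log\max_{\B(0,r)}u\gtrsim\log^2r$ as $r\to\infty$.
\end{pro}

\begin{proof}
Apply Lemma~\ref{count} with $R=2^{k-2}$. Inside the resulting polydiscs,
$u\ge1$ on a set $Z$ of volume $\gtrsim R^{2n}$. By Fubini's theorem, some line
$\C\times\{z'\}$ with $\norm{z'}\le2R$ meets $Z$ in area $\gtrsim R^2$. If
$(\zeta,z')\in Z\cap(a+\D^n)$, then $|\zeta-a_1|<1$, and the unit square
containing $a_1$ is good for $u(\bullet,z')$, for any $\beta\le c$. Hence
$\gtrsim4^k$ unit squares are good, and Lemma~\ref{plane} gives
$\log\max_{\B(0,18R)}u\gtrsim k^2$.
\end{proof}

\begin{proof}[Proof of Theorem A\,(2)]
Apply Proposition~\ref{psh} with $u=\log^+|F_1|$, where $F_1$ is the first
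component of $F$, and with $U=\{g:\max_{\overline\D^n}|g_1(z)-10z_1|<1/2\}$.
\end{proof}

\subsection{Proof of Theorem C}
There are a pseudoeffective line bundle $\mathcal L$ and a nonzero section $\eta$
of $\Omega_Y^p\otimes\mathcal L^{-1}$ with $1\le p\le n$. In case~(a) we take
$\mathcal L$ trivial. In case~(b) we use
\cite[Criterion 1.1, Remark 1.3]{CDP}: a compact K\"ahler manifold is rationally
connected if and only if no $\Omega^p_Y$, $1\le p\le\dim Y$, has a
pseudoeffective invertible subsheaf.

Write a positively curved singular metric on $\mathcal L$ as $he^{-\varphi}$,
where $h$ is smooth and $\varphi$ is integrable and bounded above. In case~(a),
take $h=1$ and $\varphi=0$. For $g\in\Hol(\C^n,Y)$ put
\[
N_g=|\eta(\partial_1g,\dots,\partial_pg)|^2_{h^{-1}},\qquad
J_g=N_g\,e^{\varphi\circ g}.
\]
Then $\log J_g$ is plurisubharmonic or identically $-\infty$, and
$J_g\le C\norm{dg}^{2p}$.

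Since $Y$ is Oka, there is an entire $g_0$ with $N_{g_0}(0)>0$, which in case~(b)
is a submersion at $0$. Let $g_1(z)=g_0(2z_1^3-z_1^2,z_2,\dots,z_n)$. Choose a
small ball $\Omega\subset\D^n$ about $(1/2,0,\dots,0)$ and a small neighborhood
$U$ of $g_1$. Uniformly for $g\in U$, the function $N_g$ is bounded below on
$\Omega$ by a positive constant, and $\int_\Omega|\varphi\circ g|$ is bounded. In
case~(b) the latter holds because these maps are uniformly submersive on
$\Omega$. So there is $c_1>0$ such that $J_g\ge c_1$ on half of $\Omega$, for
every $g\in U$.

On the other hand, $N_{g_1}=0$ on $\{z_1=0\}$. After shrinking $U$, we therefore
have $J_g\le c_1/e$ on $\{z\in\D^n:|z_1|\le c_2\}$ for some $c_2>0$.
Proposition~\ref{psh}, applied to $u=\log^+(eJ_f/c_1)$, gives
$\log\log\max_{\B(0,r)}J_f\gtrsim\log^2r$. As $J_f^{1/p}$ is plurisubharmonic,
\[
\max_{\B(0,r)}J_f^{1/p}\le\frac{C}{r^{2n}}\int_{\norm z<2r}
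f^*\omega\wedge\alpha^{n-1}\le C'\,T_f(4r)\qquad(r\ge1).
\]
This proves the lower bound.

For a torus with covering map $\pi:\C^m\to Y$, the map $F\mapsto\pi\circ F$ is
onto $\Hol(\C^n,Y)$. Jensen's formula gives $T_{\pi\circ F}(r)\le CM_F(r)^2$. So
the last assertion follows from Theorem~A\,(1), proved next.\qed

\section{\bf Proof of Theorem A\,(1)}\label{euc}

\subsection{Plan}
We build a polynomial that acts as reduction modulo a lattice near a large set
of lattice points. Composing a target map with it reproduces the target near all
these points at once. Lemma~\ref{patch} then assembles the resulting maps.

For a polynomial $P$, let $\mathsf s(P)$ be the least $D\ge1$ such that
$2+|P(z)|\le(2+|z|)^D$ on $\C$. Clearly
$\mathsf s(P\circ P')\le\mathsf s(P)\,\mathsf s(P')$. Fix a large constant
$\Gamma\ge1$.

\subsection{A polynomial reduction map}

\begin{lem}\label{sign}
For large $k$ and $\eta=\Gamma/(2k)$, there is a polynomial $P$ with
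$\mathsf s(P)=O(ke^{10\pi/\eta})$ and
\[
|P(z)-\sgn\re z|\le8^{-k}\qquad(|z|\le2,\ |\re z|\ge\eta).
\]
\end{lem}

\begin{proof}
Let $H(\zeta)=\erf\big(\sqrt{3k}\,\sin(\pi\zeta/\eta)\big)$, where
$\erf w=\frac2{\sqrt\pi}\int_0^we^{-t^2}dt$. On the lines $\re\zeta=\pm\eta/2$
the sine equals $\pm\cosh(\pi\im\zeta/\eta)$, so $|H\mp1|\le e^{-3k}$ there. Since
$|\erf w|\le e^{2|w|^2}$, we have $|H|\le e^D$ for $|\im\zeta|\le5$, where
$D=6ke^{10\pi/\eta}$.

The two lines cut the square $\Pi=[-5,5]^2$ into three rectangles. Let
$\widetilde H$ equal $-1$, $H$ and $1$ on the left, middle and right rectangle
respectively, and put
\[
S(z)=\frac1{2\pi i}\int_{\partial\Pi}\frac{\widetilde H(\zeta)}{\zeta-z}\,d\zeta .
\]
Then $S$ is holomorphic inside $\Pi$, and $|S|\le7e^D$ on $|z|\le4$. Let $z$ be
as in the statement, and add Cauchy's formulas for the three rectangles. This
expresses $\sgn\re z-S(z)$ through the Cauchy integrals of the jumps of
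$\widetilde H$ across the two cuts. Hence $|S(z)-\sgn\re z|\le7e^{-3k}/\eta$.

Let $P$ be the Taylor polynomial of $S$ of degree $\lceil3D\rceil$. Cauchy's
estimates give $\mathsf s(P)=O(D)$, and $|P-S|\le7e^{-D}$ on $|z|\le2$. Since
$e^3>8$, the total error is at most $8^{-k}$ for large $k$.
\end{proof}

Let $E_k$ be the set of odd integers $x$ with $|x|<2^k$ such that
\[
\dist(x,2^s\Z)\ge(\Gamma/k)\,2^s\qquad(1\le s\le k).
\]

\begin{lem}\label{reduce}
For large $k$ there is a polynomial $p_k$ with
$\mathsf s(p_k)\le\exp(70k^2/\Gamma)$ and
\[
|p_k(a+w)-w|\le2^{-k}\qquad(a\in E_k+iE_k,\ |w|\le1/4).
\]
\end{lem}

\begin{proof}
With $P$ from Lemma~\ref{sign}, put
\[
q_s(z)=z-2^{s-1}\big(P(z/2^s)+iP(-iz/2^s)\big),\qquad
p_k=q_1\circ\dots\circ q_k .
\]
Since $20\pi<70$, we have $\mathsf s(q_s)\le\mathsf s(P)+k+2\le e^{70k/\Gamma}$
for large $k$. This gives the bound on $\mathsf s(p_k)$.

Set $a_k=a$ and $a_{s-1}=a_s-2^{s-1}(\sgn\re a_s+i\sgn\im a_s)$. By induction,
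the real and imaginary parts of $a_s$ are integers of modulus less than $2^s$,
congruent to those of $a$ modulo $2^s$. Thus $a_0=0$. For $s\ge1$ they are odd,
and their modulus is at least $(\Gamma/k)2^s$.

Consequently, if $s\ge1$ and $|w'|\le1/2$, the point $z=(a_s+w')/2^s$ satisfies
$|z|\le2$ and $|\re z|,|\im z|\ge\eta$. Lemma~\ref{sign} gives
\[
|q_s(a_s+w')-(a_{s-1}+w')|\le2^s8^{-k}.
\]
These errors sum to at most $2^{-k}\le1/4$. So the estimate can be applied
successively for $s=k,\dots,1$, starting from $w'=w$.
\end{proof}

\subsection{Meeting every orbit}
The next lemma is a variant of the argument in~\cite{PS}.

\begin{lem}\label{ps}
Let $c_1,\dots,c_d$ be nonzero reals, let $\Gamma'>0$, and let $\Delta$ be an
interval of positive length. As $k\to\infty$, the set of $\tau\in\Delta$ with
\[
\dist(2^sc_i\tau,\Z)\ge\Gamma'/k\qquad(1\le i\le d,\ 0\le s<k)
\]
has measure $\gtrsim1$.
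\end{lem}

\begin{proof}
We may assume that $\Delta$ is dyadic. Put $h=\lceil\log_2k\rceil$. Let $B_s$ be
the union of the dyadic intervals of length $2^{-s-h}$ that contain a point
violating a condition with exponent $s$. For every interval $\Delta'$ we have
$|B_s\cap\Delta'|\le(C/k)(|\Delta'|+2^{-s})$, with $C$ independent of $k$ and $s$.

Let $G_s=\Delta\setminus\bigcup_{0\le s'<s}B_{s'}$ and $g_s=|G_s|$. If $s\le h$,
then $G_{s-h}=\Delta$. If $s>h$ and $k$ is large, then $G_{s-h}$ is a union of
dyadic intervals of length $2^{-s}$. In both cases
$|B_s\cap G_{s-h}|\le(C'/k)g_{s-h}$, so
\[
g_{s+1}\ge g_s-(C'/k)\,g_{s-h}.
\]
For large $k$ we have $(1-2C'/k)^{-h}\le2$. Induction on $s$ now gives
$g_{s-h}\le2g_s$ and $g_{s+1}\ge(1-2C'/k)g_s$. Therefore
$g_k\ge(1-2C'/k)^k|\Delta|$, which tends to $e^{-2C'}|\Delta|$.
\end{proof}

\subsection{Conclusion}
In Section~\ref{crit}, take $Y=\C^m$, choose each $\psi_j$ polynomial, and put
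$L_j=8/\delta_j$. Write $k=\kappa\nu$, so that $R_\nu=2^k$, and put
$D_\nu=\exp(71k^2/\Gamma)$. For $\nu\in\NN_{j,l}$, we use the coordinates and the
period $L$ of $W_{j,l}$. Put $\rho=L/2$ and
\[
H_\nu(z)=\psi_j\big(\rho\,p_k(z_1/\rho),\dots,\rho\,p_k(z_n/\rho)\big).
\]
For fixed $(j,l)$ we have $\log M_{H_\nu}(8R_\nu)\le Ck\exp(70k^2/\Gamma)\le D_\nu$
for all but finitely many $\nu\in\NN_{j,l}$. For the exceptional $\nu$, put
$H_\nu=0$ instead.

Lemma~\ref{patch} applies with a large $\nu_0$ and gives an entire map $F$. For
$R_{\nu-1}\le r\le R_\nu$ we have $\log M_F(r)\le C_0D_\nu$ and
$k\le\log_2r+\kappa$. Thus $F$ and its translates satisfy
\[
\limsup_{r\to\infty}\frac{\log\log M_F(r)}{\log^2r}\le\frac{71}{\Gamma\log^22},
\]
which is at most $\epsilon$ for large $\Gamma$.

It remains to check~\eqref{goal}. Fix $b\in W_{j,l}$, with real coordinates
$b_1,\dots,b_{2n}$, and put $c_0=1+(t_0\norm b+1)/\rho$. By ($\diamondsuit1$) and
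Lemma~\ref{ps}, there is a set of real $t\in R_\nu\Delta$, of measure
$\gtrsim R_\nu$, on which
\[
\dist(tb_i/\rho,\,2^s\Z)\ge c_0(\Gamma/k)2^s\qquad(1\le i\le2n,\ 1\le s\le k).
\]
For such $t$, property ($\diamondsuit2$) gives an integer $t'\in[t,t+t_0]$ and a
vector $a\in(2\Z+1)^{2n}$ with $\norm{t'b-\rho a}<\delta_j$. In particular
$|a_i-tb_i/\rho|\le c_0-1$. Hence $\dist(a_i,2^s\Z)\ge(\Gamma/k)2^s$ whenever the
right side is at least $1$. When it is less than $1$, the same inequality holds
because $a_i$ is odd.

By ($\diamondsuit3$), for large $\nu$ we have $\B(\rho a,1/\delta_j)\subset K_\nu$.
As $\rho>4$, this gives $|a_i|<2^k$, so every $a_i$ lies in $E_k$. Since
$\rho\ge4/\delta_j$, Lemmas~\ref{patch} and~\ref{reduce} yield
\[
\max_{\norm z\le1/\delta_j}\norm{F(\rho a+z)-\psi_j(z)}
\le e^{-D_\nu}+O(2^{-k})<\delta_j
\]
for large $\nu$. By~\eqref{near}, $\T_{t'b}F\in U_j$. Each $t'$ arises from a set
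of $t$ of measure at most $t_0$, so~\eqref{goal} holds.\qed

\section{\bf Proofs of Theorems B\,(1), D}\label{proj}

\subsection{Sprays on the cone}
Fix a projectively normal embedding $Y\subset\CP^M$. Let
$\hY\subset\C^{M+1}\setminus\{0\}$ be the punctured cone, with projection
$y\mapsto[y]$. Regular functions on $\hY$ are restrictions of polynomials. By a
\emph{spray} we mean a polynomial map $S:\C^{M+1}\times\C^N\to\C^{M+1}$ with
$S(\hY\times\C^N)\subset\hY$ and $S(y,0)=y$ on $\hY$.

Every morphism $\Theta:\hY\times\C^N\to Y$ with $\Theta(y,0)=[y]$ has the form
$[S]$ for a spray $S$. Indeed, $\Theta^*\mathcal O(-1)$ is trivial on
$\hY\times\{0\}$. Since $\hY$ is smooth, restriction identifies
$\mathrm{Pic}(\hY\times\C^N)$ with $\mathrm{Pic}(\hY)$, so this bundle is trivial.
A nowhere vanishing section is a lift of $\Theta$ to $\hY$. Dividing it by a unit
on $\hY$ achieves $S(y,0)=y$.

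Let $s:E\to Y$ be as in Definition~\ref{ell}. As $\hY$ is quasi-affine, the
pullback of $E$ to $\hY$ is generated by finitely many sections $\xi_\mu$. Let
$S^1$ be a spray lifting $(y,x)\mapsto s(\sum_\mu x_\mu\xi_\mu(y))$, and define
\[
S^k(y,x^1,\dots,x^k)=S^1\big(S^{k-1}(y,x^1,\dots,x^{k-1}),x^k\big).
\]

\begin{lem}\label{dense}
For any $y_0\in\hY$, the maps $[S^k(y_0,\Psi(\bullet))]$, with $k\ge1$ and $\Psi$
polynomial, are dense in $\Hol(\C^n,Y)$.
\end{lem}

\begin{proof}
Let $g$ be entire and let $\Omega$ be an open ball. Using a path in $Y$ and the
dilations $g(tz)$, join the constant $[y_0]$ to $g$ by a homotopy $g_t$ of entire
maps. By Gromov's lifting lemma \cite[Proposition 6.5.1]{Fo}, there are
$0=t_0<\dots<t_k=1$ and holomorphic sections $\zeta_i$ of $g_{t_{i-1}}^*E$ over
$\Omega$ with $g_{t_i}=s\circ\zeta_i$.

Put $\hat g_0=y_0$. Suppose that $\hat g_{i-1}:\Omega\to\hY$ lifts $g_{t_{i-1}}$.
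By Cartan's Theorem~B, $\zeta_i=\sum_\mu x^i_\mu\,\xi_\mu(\hat g_{i-1})$ with
$x^i$ holomorphic on $\Omega$. Then $\hat g_i=S^1(\hat g_{i-1},x^i)$ lifts
$g_{t_i}$. Hence $g=[S^k(y_0,x^1,\dots,x^k)]$ on $\Omega$. Now approximate the
$x^i$ by polynomials.
\end{proof}

The next lemma lets us insert a quotient $A/B$ into a spray without creating
indeterminacy points.

\begin{lem}\label{quot}
There is $y_0\in\hY$ with the following property. For each $k$, if $\C^N$ is the
parameter space of $S^k$, there are a spray $\Sigma^k$ with parameter
$x=(B,A)\in\C\times\C^N$ and a number $q\ge1$ such that:
\begin{itemize}
\item[($\clubsuit1$)] $[\Sigma^k(y,B,A)]\to[S^k(y_0,w)]$ when $y\to y_0$ in
$\hY$, $B\to\infty$ and $A/B\to w\in\C^N$;
\item[($\clubsuit2$)] for $y\in\hY$ and all $x$, with $X=2+\norm y+\norm x$,
\[
\norm{\Sigma^k(y,x)-y}\le\norm y\,\norm x\,X^q,\qquad
2+\norm{\Sigma^k(y,x)}\le X^q .
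\]
\end{itemize}
\end{lem}

\begin{proof}
View $[S^k]$ as a rational map $\Phi:\hY\times\CP^N\dashrightarrow Y$. Its
indeterminacy set $Z$ lies over the hyperplane at infinity. It has codimension at
least two, since the source is smooth and $Y$ is projective. So we can choose
$v\in\C^N\setminus\{0\}$ and a polynomial $h_k$, not identically zero on $\hY$,
such that $(y,[0:v])\notin Z$ whenever $h_k(y)\ne0$. Choose $y_0$ with
$h_k(y_0)\ne0$ for all $k$.

Put $\beta=1+h_k(y)B$ and
\[
\Theta(y,B,A)=\Phi\big(y,[\,\beta^2:\beta h_k(y)A+(1-\beta)v\,]\big).
\]
Where $\beta\ne0$, the point in brackets is finite. Where $\beta=0$, it equals
$[0:v]$, and necessarily $h_k(y)\ne0$. Thus $\Theta$ is a morphism
$\hY\times\C^{N+1}\to Y$, and $\Theta(y,0,0)=[y]$. Under the limit in
($\clubsuit1$), the affine coordinate $h_k(y)A/\beta+(1-\beta)v/\beta^2$ tends to
$w$.

Lift $\Theta$ to a spray $S$. Take a linear form $\lambda$ with $\lambda(y_0)=1$,
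and put $\Sigma^k(y,x)=S(y,\lambda(y)x)$. Then ($\clubsuit1$) holds. On
$\hY\times\C^{N+1}$ we can write
$\Sigma^k(y,x)-y=\lambda(y)\sum_\mu x_\mu P_\mu(y,x)$ with polynomial maps
$P_\mu$. This gives ($\clubsuit2$) for large $q$.
\end{proof}

We fix this $y_0$, and rescale the norm of $\C^{M+1}$ beforehand so that
$\norm{y_0}=1$.

\subsection{Periodic models of small type}

\begin{lem}\label{theta}
Let $\Psi:\C^n\to\C^N$ be polynomial, and let $\tau,\delta,r>0$. For all large
$L$ and all unitary coordinates, there is an entire map
$H=(B,A):\C^n\to\C\times\C^N$ such that:
\begin{itemize}
\item[($\spadesuit1$)] $\norm{H(z)}\le Ce^{\tau\norm z^2}$ for some $C$;
\item[($\spadesuit2$)] $A/B$ is $L\Z^{2n}$-periodic, and
$\norm{A/B-\Psi}<\delta$ on $\B(0,r)$;
\item[($\spadesuit3$)] $B(a+z)\to\infty$ uniformly for $\norm z\le r$, as
$a\to\infty$ in $L\Z^{2n}$.
\end{itemize}
\end{lem}

\begin{proof}
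Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Z+i\Z$.
Recall that $|\sigma(\zeta)|e^{-\pi|\zeta|^2/2}$ is periodic. The functions
$\vartheta_0=\sigma^3\wp'$ and $\vartheta_1=-2\sigma^3\wp$ are entire, and
$\vartheta_0(0)\ne0$. Their quotient $\varpi=\vartheta_1/\vartheta_0$ is elliptic,
with $\varpi(\zeta)=\zeta+O(\zeta^2)$. For $d=1+\deg\Psi$ put
\[
B(z)=\prod_{i=1}^n\vartheta_0(z_i/L)^d,\qquad
A(z)=B(z)\,\Psi\big(L\varpi(z_1/L),\dots,L\varpi(z_n/L)\big).
\]
Both are entire. With $\tau'=3\pi d/(2L^2)$, the functions
$|B|e^{-\tau'\norm z^2}$ and $\norm Ae^{-\tau'\norm z^2}$ are periodic. For large
$L$ we have $\tau'\le\tau$, and $B$ has no zero on $\B(0,r)$. Finally,
$L\varpi(\zeta/L)\to\zeta$ locally uniformly as $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem B\,(1)}\label{proofB}
{\bf Step 1. Choice of data.}
In Section~\ref{crit}, use Lemma~\ref{dense} to take
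$\psi_j=[S^{k_j}(y_0,\Psi_j)]\in U_j$. Let $\Sigma_j=\Sigma^{k_j}$, with exponent
$q_j$, and put
\[
Q_j=q_1\cdots q_j,\qquad\epsilon_j=\frac{\epsilon}{2^jQ_j},\qquad
\tau_j=\frac{\epsilon_j}{100\,Q_j},\qquad\gamma_j=2^{-j-2}5^{-q_j}.
\]
Choose $L_j$ so large that, for every $L\ge L_j$, Lemma~\ref{theta} applied to
$\Psi_j$, $\tau=\tau_j$ and $r=1/\delta_j$ gives $(B,A)$ with
\begin{equation}\label{model}
d_Y\big([S^{k_j}(y_0,A/B)],\psi_j\big)<\delta_j/2\quad\text{on }\B(0,1/\delta_j).
\end{equation}
This fixes the sets $W_{j,l}$ and the balls $K_\nu$. Let $H_{j,l}$ be the map of
Lemma~\ref{theta} for the coordinates and the period of $W_{j,l}$. Put
$\NN_j=\bigcup_l\NN_{j,l}$.

Choose integers $\nu_1<\nu_2<\cdots$ with
$\exp(-\epsilon_jR_{\nu_j}^2)\le\gamma_j$. For each $j$, apply Lemma~\ref{patch}
for $\nu\ge\nu_j$ with $D_\nu=\epsilon_jR_\nu^2$. Take $H_\nu=H_{j,l}$ if
$\nu\in\NN_{j,l}$ and $M_{H_{j,l}}(8R_\nu)\le e^{D_\nu}$, and $H_\nu=0$ otherwise.
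Since $64\tau_j<\epsilon_j$, this inequality holds for all large
$\nu\in\NN_{j,l}$. We obtain entire maps $F_j$ such that:
\begin{itemize}
\item[($\bullet1$)] $\norm{F_j}\le\gamma_j$ on $\B(0,R_{\nu_j})$ and on every
$K_\nu$ with $\nu\notin\NN_j$;
\item[($\bullet2$)] $\norm{F_j}\le\exp(-\epsilon_jR_\nu^2)$ on $K_\nu$ if
$\nu\notin\NN_j$ and $\nu\ge\nu_j$;
\item[($\bullet3$)] $\max_{K_\nu}\norm{F_j-H_{j,l}}\to0$ as $\nu\to\infty$ in
$\NN_{j,l}$;
\item[($\bullet4$)] $\log(2+\norm{F_j(z)})\le C_3\epsilon_j\norm z^2$ for
$\norm z\ge R_{\nu_j}$, where $C_3=(C_0+2)\Lambda^2$.
\end{itemize}

\medskip\noindent
{\bf Step 2. An infinite composition.}
For $J\ge1$, define entire maps into $\hY$ by $u^J_{J+1}=y_0$ and
$u_j^J=\Sigma_j(u^J_{j+1},F_j)$ for $j\le J$. By ($\clubsuit2$), if
$\norm y\le2$ and $\norm x\le\gamma_j$, then
$\norm{\Sigma_j(y,x)-y}\le2^{-j-1}\norm x/\gamma_j$. So at every point where
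$\norm{F_i}\le\gamma_i$ for all $i\ge j$, descending induction gives
\begin{equation}\label{tail}
\norm{u_j^J-y_0}\le\sum_{i\ge j}2^{-i-1}\norm{F_i}/\gamma_i\le1/2 .
\end{equation}
By ($\bullet1$), this applies on $\B(0,R_{\nu_j})$. Together with the recursion,
it shows that $(u_j^J)_J$ is locally bounded for each $j$.

By Montel's theorem and a diagonal argument, $u_j^J\to u_j$ for all $j$ along a
subsequence of $J$. The limits satisfy~\eqref{tail} and
\[
u_j=\Sigma_j(u_{j+1},F_j).
\]
For each $z$, estimate~\eqref{tail} gives $u_j(z)\in\hY$ for large $j$. The
recursion then gives $u_j(z)\in\hY$ for all $j$. Thus $f:=[u_1]$ is a holomorphic
map $\C^n\to Y$.

\medskip\noindent
{\bf Step 3. Growth.}
By ($\clubsuit2$),
\[
\log(2+\norm{u_j})\le q_j\big(\log(2+\norm{u_{j+1}})+\log(2+\norm{F_j})\big).
\]
Suppose that $R_{\nu_J}\le\norm z<R_{\nu_{J+1}}$. Then $\norm{u_{J+1}(z)}\le2$,
and ($\bullet4$) gives
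\begin{align*}
\log(2+\norm{u_1(z)})&\le Q_J\log4+\sum_{j\le J}Q_j\log(2+\norm{F_j(z)})\\
&\le3C_3\sum_{j\le J}Q_j\epsilon_j\norm z^2\le3C_3\,\epsilon\norm z^2 .
\end{align*}
By Jensen's formula, $f$ and its translates satisfy
$\limsup T_f(r)/r^2\le C\epsilon$. Here $C$ depends only on $n$, $\omega$ and the
embedding, and $\epsilon$ is arbitrary.

\medskip\noindent
{\bf Step 4. Frequent hypercyclicity.}
Fix $(j,l)$, write $H_{j,l}=(B,A)$, and let $\nu\to\infty$ in $\NN_{j,l}$. By
($\bullet1$), ($\bullet2$), \eqref{tail} and dominated convergence,
$u_{j+1}\to y_0$ uniformly on $K_\nu$. Consider the points $a\in L\Z^{2n}$ with
$\B(a,1/\delta_j)\subset K_\nu$. By ($\bullet3$), ($\spadesuit2$),
($\spadesuit3$) and ($\clubsuit1$),
\begin{equation}\label{conv}
[u_j(a+z)]\longrightarrow\big[S^{k_j}\big(y_0,(A/B)(z)\big)\big]
\end{equation}
uniformly in such $a$ and in $\norm z\le1/\delta_j$.

We claim that the outer sprays do not affect this limit. On
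$K_\nu\subset\B(0,4R_\nu)$, properties ($\spadesuit1$), ($\bullet3$) and
($\clubsuit2$) give $\norm{u_j}=O(\exp(16q_j\tau_jR_\nu^2))$. For $i<j$ and large
$\nu$, we have $\norm{F_i}\le\exp(-\epsilon_jR_\nu^2)$ on $K_\nu$, by ($\bullet2$)
and $\epsilon_i\ge\epsilon_j$. Also $16q_iq_j\tau_j<\epsilon_j$. Descending
induction on $i=j-1,\dots,1$ with ($\clubsuit2$) therefore yields
\[
\frac{\norm{u_i-u_{i+1}}}{\norm{u_{i+1}}}
\le e^{-\epsilon_jR_\nu^2}\big(3+\norm{u_{i+1}}\big)^{q_i}\longrightarrow0
\quad\text{uniformly on }K_\nu .
\]
So \eqref{conv} also holds with $f=[u_1]$ in place of $[u_j]$.

By~\eqref{model} and~\eqref{near}, for large $\nu$ we get $\T_{a'}f\in U_j$
whenever $a'$ is within $\delta_j$ of one of our points $a$. For $b\in W_{j,l}$,
properties ($\diamondsuit2$) and ($\diamondsuit3$) provide $\gtrsim R_\nu$
integers $t$ such that $tb$ is such a point $a'$. This is~\eqref{goal}.\qed

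\subsection{Proof of Theorem D}
Write $\mathcal B=\{b_l\}_{l\ge1}$, with repetitions allowed. In
Section~\ref{crit}, replace $W_{j,l}$ by $\{b_l\}$, and put
$\theta_\nu=b_l/\norm{b_l}$ for $\nu\in\NN_{j,l}$. Choose unitary coordinates with
$b_l=(\norm{b_l},0,\dots,0)$. Let $L$ be a large integer multiple of
$\norm{b_l}$, and put
\[
\pi_L(z)=\Big(\frac L{2\pi}\sin\frac{2\pi z_1}L,\,z_2,\dots,z_n\Big).
\]
This map is invariant under the points $a=(tL,0,\dots,0)$, $t\in\N$. These points
are integer multiples of $b_l$, and $\gtrsim R_\nu$ of them satisfy
$\B(a,1/\delta_j)\subset K_\nu$. For a polynomial map $\Psi$, as $L\to\infty$ the
map $\Psi\circ\pi_L$ tends to $\Psi$ locally uniformly, and its exponential type
tends to $0$.

For the target $\C^m$, take $\psi_j$ polynomial. Choose $L$ so that
$\psi_j\circ\pi_L$ has type less than $\epsilon/10$ and is within $\delta_j/2$ of
$\psi_j$ on $\B(0,1/\delta_j)$. Apply Lemma~\ref{patch} with
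$D_\nu=\epsilon R_\nu$. Take $H_\nu=\psi_j\circ\pi_L$ for the large
$\nu\in\NN_{j,l}$, and $H_\nu=0$ for the remaining ones. The resulting map
satisfies~\eqref{goal}, and $\log M_F(r)\le C_0\Lambda\epsilon r$ for large $r$.

For the target $Y$, replace the maps of Lemma~\ref{theta} by
\[
H_{j,l}(z)=\big(z_1,\;z_1\Psi_j(\pi_L(z))\big).
\]
For large $L$ we have $\norm{H_{j,l}(z)}\le Ce^{\tau_j\norm z}$, and \eqref{model}
holds. Properties ($\spadesuit2$) and ($\spadesuit3$) hold for the points $a$
above. The proof in Section~\ref{proofB} now applies with $R_\nu$ and $\norm z$
in place of $R_\nu^2$ and $\norm z^2$. It gives~\eqref{goal} and
$\limsup T_f(r)/r\le C\epsilon$.\qed

\end{document}
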